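# Bichromatically driven double well: an integer label on the control landscape explains the walls of no control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical studies of strongly driven tunneling systems show "walls" of no control that survive changes in the relative phase of a bichromatic field. We prove that such walls are topologically protected, in every finite basis and at any field strength. The controllable fields fall into chambers that carry an integer label. No change of phase or waveform leads from one chamber to another without loss of control, except through an exact quasienergy degeneracy. For the double well we show that the walls follow the level surfaces of a classical action in the semiclassical limit, and we count them. After an arbitrarily small distortion of the waveform they have no holes for all but finitely many phases. Finally, sharp bounds show how much the loss of control can grow when the initial state couples to many levels.

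## I. Introduction

Adding a second harmonic to a driving field is one of the simplest ways to break a symmetry and thereby arrest tunneling. In the strongly driven double well a wave packet tunnels between two regular islands separated by a chaotic sea [1], and Farrelly and Milligan showed that a $2\omega$-field can suppress this process [2].

Sethi and Keshavamurthy [3] mapped the corresponding control landscape and found it crossed by walls of no control. They associated the walls with multilevel interactions involving chaotic states, and proposed the sign of an intensity–velocity correlator as a diagnostic. Some walls broke up and then reappeared as the control field grew. One wall persisted at all four relative phases examined, and the reason was left open. Related observations have been made for the driven pendulum [4,5], where Shukla and Keshavamurthy correlated the walls with avoided crossings. The subject is reviewed in Ref. [6].

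This evidence is numerical. Models of chaos-assisted tunneling describe what happens at an avoided crossing, with or without symmetry [7]. They do not tell us whether a better phase, or a more elaborate waveform, could remove a wall from the driven system. The purpose of the present work is to answer this question without a few-level or random matrix approximation.

Several ingredients come from earlier work. Hone, Ketzmerick and Kohn labeled Floquet states by an overlap larger than one half, and noted that this rule fails at avoided crossings [8]. Nathan and Rudner fixed the ordering of quasienergies through their sum, in a study of protected band degeneracies [9]. Conical quasienergy crossings have recently been analyzed for a driven two-level system [10], and their genericity is known for static Hamiltonians under changes of the potentials or coupling operators [11]. What is new here is the division of the control landscape into labeled chambers, together with the results on the position, number, holes and strength of the walls.

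Section II describes the model and gives an exact criterion for control. Section III introduces the label and proves that the walls separate the landscape. Section IV applies this to the features seen in Ref. [3], and Sec. V concludes.

## II. Model system

The Hamiltonian is

$$
H(t)=H_0+x\,\mathcal E(t),\qquad H_0=\tfrac12p^2+Bx^4-Dx^2, \tag{1}
$$

with $B>0$ and, in the bichromatic case,

$$
\mathcal E(t)=\lambda_1\cos\omega t+\lambda_2\cos(2\omega t+\phi). \tag{2}
$$

More generally, $\lambda$ denotes the parameters of any smooth family of smooth fields of fixed period $T_f=2\pi/\omega$.

As in a numerical Floquet calculation, we work in the lowest $N\ge2$ states of an oscillator of frequency $\omega_b$, with projector $\Pi$. Unless stated otherwise, $H_0$ and $x$ are the projected $N\times N$ matrices. The one-period propagator $U$ has eigenvalues $e^{-iE_nT_f/\hbar}$ and eigenvectors $|\chi_n\rangle$. The initial state $|z\rangle$ may be fixed or may vary continuously with $\lambda$. Its overlap intensities are $p_n=|\langle z|\chi_n\rangle|^2$.

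### A. Control landscape: an exact criterion

In this subsection the intensities of degenerate states are added together. The survival probability after $k$ periods is

$$
S_k=\Big|\sum_n p_ne^{-ikE_nT_f/\hbar}\Big|^2 .
$$

In Ref. [3] the decay time is the first vanishing of this quantity. When does it never vanish? Let $p_*$ be the largest intensity. If $p_*>\frac12$, the triangle inequality gives

$$
S_k\ge(2p_*-1)^2\quad\text{for all }k .
$$

If $p_*\le\frac12$, the long-time average satisfies

$$
\langle S\rangle=\sum_np_n^2\le\tfrac12 . \tag{3}
$$

In that case segments of lengths $p_n$ can be closed into a polygon. By Kronecker's theorem $\inf_kS_k=0$ whenever $\hbar\omega$ and the differences $E_n-E_1$, $n>1$, are rationally independent. We therefore call a field *controlled* if $p_*>\frac12$, and call the corresponding level $E_*$ *dominant*.

The dominant level can be located from a single period. Write

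$$
A\equiv\langle z|U|z\rangle=|A|\,e^{-i\varepsilon T_f/\hbar}. \tag{4}
$$

At a controlled field $|A-p_*e^{-iE_*T_f/\hbar}|\le1-p_*$, so $A\neq0$. Squaring this inequality gives

$$
\cos\frac{(E_*-\varepsilon)T_f}{\hbar}\ \ge\ \frac{|A|^2+2p_*-1}{2p_*|A|}\ \ge\ |A| . \tag{5}
$$

Hence exactly one of the copies $E_*+m\hbar\omega$ lies at a distance less than $\hbar\omega/4$ from $\varepsilon$.

## III. Topological measure for the control landscape

Arrange all copies of all quasienergies, with multiplicity, in a nondecreasing sequence $E_j$, $j\in\mathbb Z$, with $E_{j+N}=E_j+\hbar\omega$ and $p_{j+N}=p_j$. Since $\operatorname{Tr}x=0$, the determinant $\det U=\exp(-iT_f\operatorname{Tr}H_0/\hbar)$ does not depend on the field. Shifting the index by one changes $E_1+\dots+E_N$ by $\hbar\omega$. There is thus a unique numbering (cf. Ref. [9]) with

$$
E_1+\dots+E_N=\operatorname{Tr}H_0 . \tag{6}
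$$

Each $E_j$ is continuous in $\lambda$. Indeed, for a locally continuous ordered numbering the sum is continuous and lies in $\operatorname{Tr}H_0+\hbar\omega\mathbb Z$, so it is constant.

These levels cannot move far. The $N$ numbers $E_j,\dots,E_{j+N-1}$ lie in $[E_j,E_j+\hbar\omega]$ and sum to $\operatorname{Tr}H_0+(j-1)\hbar\omega$. It follows that, for every field,

$$
|E_j-e_j|<\frac{\hbar\omega}{2},\qquad 
e_j\equiv\frac1N\Big[\operatorname{Tr}H_0+\Big(j-\frac{N+1}{2}\Big)\hbar\omega\Big]. \tag{7}
$$

The quantity $\varepsilon$ obeys no such restriction. When it drifts, the intensity must be handed from one level to the next, and this produces the walls.

To make this precise, consider a region or path on which $A\ne0$ and $\varepsilon$ has been chosen continuously. Define the *chamber*

$$
\Omega_j=\{\lambda:\ E_{j-1}<E_j<E_{j+1},\ \ p_j>\tfrac12,\ \ |E_j-\varepsilon|<\hbar\omega/4\}.
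$$

Let $w(E)$ equal one for $|E|\le\hbar\omega/4$, fall linearly to zero at $|E|=3\hbar\omega/4$, and vanish beyond. Its translates by multiples of $\hbar\omega$ sum to one, so $\sum_{i\in\mathbb Z}p_iw(E_i-\varepsilon)=1$. Put

$$
F_j=\sum_{i\le j}p_i\,w(E_i-\varepsilon),\qquad Z_j=\{\lambda:E_j=E_{j+1}\}. \tag{8}
$$

Outside $Z_j$ the sum does not split a degenerate eigenspace. There $F_j$ is the expectation value of a continuous function of $U$ and $\varepsilon$, and so it is continuous. The *wall* $W_j$ is the set of points outside $Z_j$ where $F_j=\frac12$.

**Result 1.** *For any family of waveforms, with any number of parameters:*

*(a) The chambers are open and disjoint. They contain all controlled fields whose dominant level is nondegenerate.*

*(b) No field on $W_j$ is controlled, and on $W_j$ one has $|\varepsilon-e_j|<5\hbar\omega/4$.*

*(c) Let a path start in some $\Omega_i$ with $i\le j$, or at a point with $\varepsilon\le e_j-5\hbar\omega/4$. Let it end in some $\Omega_l$ with $l>j$, or at a point with $\varepsilon\ge e_j+5\hbar\omega/4$. Then it meets $W_j$ or $Z_j$.*

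*Proof.* Part (a) follows from Eq. (5) and the continuity of the intensity of a nondegenerate level.

A dominant level enters Eq. (8) with $w=1$, by Eq. (5). Outside $Z_j$ it lies entirely on one side of the cut, which forces $F_j\ne\frac12$. Thus $W_j$ contains no controlled field. For the same reason $F_j>\frac12$ on $\Omega_i$ for $i\le j$, and $F_j<\frac12$ on $\Omega_l$ for $l>j$.

If $\varepsilon\le e_j-5\hbar\omega/4$, then Eq. (7) gives $E_j>\varepsilon+3\hbar\omega/4$, so $F_j=1$. If $\varepsilon\ge e_j+5\hbar\omega/4$, then similarly $F_j=0$. This completes (b). Part (c) is the intermediate value theorem for $F_j$ along a path that avoids $Z_j$. ∎

The relative phase can therefore displace a wall, but it cannot open a passage through it unless two quasienergies coincide exactly. The same holds for any additional harmonics. A path from $\Omega_i$ to $\Omega_l$ that avoids degeneracies crosses at least $|l-i|$ walls. The label modulo $N$ needs no knowledge of $\varepsilon$, so two diagonalizations can certify that two controlled fields are separated.

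What does the correlator of Ref. [3] measure in this picture? Take $|z\rangle$ fixed and write $\partial_\lambda U=-(iT_f/\hbar)UX$. Then

$$
\partial_\lambda E_n=\langle\chi_n|X|\chi_n\rangle,\qquad 
\partial_\lambda\varepsilon=\operatorname{Re}\big(\langle z|UX|z\rangle/A\big).
$$

When $p_*$ is close to one in a chamber, both $\partial_\lambda\varepsilon$ and the unnormalized correlator $\sum_np_n\partial_\lambda E_n$ equal $\partial_\lambda E_*+O(\|X\|\sqrt{1-p_*})$. The correlator thus measures the drift of $\varepsilon$ through the ladder (7).

Its sign is not a general criterion for control. For the doublet $H=\Delta\sigma_x+\kappa\lambda_2\sigma_z$ with $\sigma_z|z\rangle=|z\rangle$,

$$
\sum_np_n\frac{\partial E_n}{\partial\lambda_2}=\frac{\kappa^3\lambda_2^2}{\Delta^2+\kappa^2\lambda_2^2}.
$$

This changes sign with $\kappa$, while the survival probability is unchanged.

## IV. Structure of the walls on the control landscape

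### A. Position and number of the walls

Does $\varepsilon$ drift far enough in the double well to force walls to exist? The center of a regular island is a periodic orbit. Let $(q_\lambda(t),p_\lambda(t))$ be a smooth family of $T_f$-periodic classical orbits, for $\lambda$ in a compact convex set, with action

$$
R(\lambda)=\int_0^{T_f}(p\dot q-H)\,dt .
$$

Take $|z\rangle$ to be the coherent state centered at $(q_\lambda(0),p_\lambda(0))$, projected on the basis and normalized. We require the basis to cover the orbits: $\hbar N\ge I(t)+\delta$ for all $t$ and $\lambda$, where $I=(p^2+\omega_b^2q^2)/2\omega_b$ and $\delta>0$ is fixed.

**Result 2.** *There is a constant $C$, independent of $\hbar$ and $N$, such that the following holds for all small $\hbar$. The amplitude $A$ does not vanish, and a continuous branch of $\varepsilon$ satisfies*

$$
|\varepsilon+R/T_f|\le C\hbar . \tag{9}
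$$

*The wall $W_j$ lies in the strip $|R/T_f+e_j|\le C\hbar$. Every path whose endpoints differ in action by $\Delta R$ meets $W_j\cup Z_j$ for at least*

$$
N\Big(\frac{|\Delta R|}{2\pi\hbar}-C\Big) \tag{10}
$$

*values of $j$.*

*Proof.* In this proof $H$ and $x$ are the unprojected operators. We use the Gaussian wave packet of Refs. [12],

$$
\psi(t)=e^{i\Phi(t)/\hbar}\,e^{i(p(t)\hat x-q(t)\hat p)/\hbar}\,\psi_0(t),\qquad 
\dot\Phi=\tfrac12(p\dot q-q\dot p)-H(q,p,t),
$$

with $\Phi(0)=0$. Here $\psi_0$ starts in the oscillator ground state and evolves under $\hat p^2/2+(6Bq^2-D)\hat x^2$. In the variable $x/\sqrt\hbar$ it is a Gaussian independent of $\hbar$. Only the cubic and quartic terms of the potential are left over, so

$$
\|(i\hbar\partial_t-H)\psi\|=\|(4Bq\hat x^3+B\hat x^4)\psi_0\|=O(\hbar^{3/2}).
$$

The projection adds the error $\Pi H(1-\Pi)\psi$. Let $\hat I=(\hat p^2+\omega_b^2\hat x^2)/2\omega_b$. On the range of $1-\Pi$ we have $\hat I\ge I(t)+\delta$, and therefore $(1+\hat I)^2\le C(\hat I-I(t))^4$. Since $H$ is a quartic polynomial,

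$$
\|H(1-\Pi)\psi\|\le C\|(1+\hat I)^2(1-\Pi)\psi\|\le C\|(\hat I-I(t))^4\psi\|=O(\hbar^2).
$$

The last step holds because each factor $\hat I-I(t)$ vanishes at the center of the packet and contributes $O(\sqrt\hbar)$. The same estimate gives $\|(1-\Pi)\psi\|=O(\hbar^2)$.

Thus $\Pi\psi$ solves the projected equation with an error $O(\hbar^{3/2})$. By Duhamel's formula it differs from the exact solution by $O(\sqrt\hbar)$ after one period. The orbit closes and $\Phi(T_f)=R$, so

$$
A=e^{iR/\hbar}\big[\langle\psi_0(0)|\psi_0(T_f)\rangle+O(\sqrt\hbar)\big].
$$

The overlap of the two Gaussians is nonzero, continuous in $\lambda$ and independent of $\hbar$. This proves Eq. (9). The remaining claims follow from Result 1, since the $e_j$ have spacing $\hbar\omega/N$ and $\omega T_f=2\pi$. ∎

The shape of the walls follows at once. The action is stationary under periodic variations of the orbit, so

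$$
\partial_\lambda R=-\int_0^{T_f}q\,\partial_\lambda\mathcal E\,dt .
$$

At $\lambda_2=0$ an orbit with $p(0)=0$ is even in time, $q(t)=\sum_mX_m\cos m\omega t$. If $X_1\neq0$, the level surface of $R$ through $(\lambda_1^0,0)$ is

$$
\lambda_1=\lambda_1^0-\frac{X_2}{X_1}\,\lambda_2\cos\phi+O(\lambda_2^2), \tag{11}
$$

and the walls follow these surfaces to within $O(\hbar)$. To leading order the phase only tilts a wall, by an amount set by the second-harmonic content of the orbit. For a nearly sinusoidal orbit the walls run almost parallel to the $\lambda_2$ axis at every phase, which is the geometry reported in Ref. [3].

### B. Holes in the walls

A *hole* is a controlled field whose dominant level is degenerate. By Result 1(a), holes are the only controlled passages between chambers. The noncrossing rule [13] suggests that they are rare. That rule assumes arbitrary matrix perturbations, however, whereas only a scalar field is available here. We now establish it for this case.

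First we need the Lie algebra generated by $H_0$ and $x$. The tridiagonal matrix $x$ has simple eigenvalues $\xi_1<\dots<\xi_N$, with $\xi_{\bar k}=-\xi_k$ for $\bar k=N+1-k$. Let $\ell^2=\hbar/2\omega_b$, let $\hat n$ be the number operator, and let $Q$ project on the last oscillator state. The ladder operators give

$$
\begin{aligned}
[x,[x,\hat n]]&=-2\ell^2(1-NQ),\\
\Pi\hat x^2\Pi&=x^2+N\ell^2Q,\\
\Pi\hat x^4\Pi&=x^4+N\ell^2\big[x^2Q+xQx+Qx^2+(2N+1)\ell^2Q\big].
\end{aligned}
$$

In the eigenbasis of $x$ the diagonal of the first identity gives $Q_{kk}=1/N$, and we choose phases so that $Q_{kl}=1/N$. For $k\ne l$ we then obtain (cf. Calogero's matrices [14])

$$
(H_0)_{kl}=\frac{\hbar^2}{(\xi_k-\xi_l)^2}+\ell^2\Big[B\big(\xi_k^2+\xi_k\xi_l+\xi_l^2+(2N+1)\ell^2\big)-D-\frac{\omega_b^2}{2}\Big].
$$

We assume that

$$
(H_0)_{Nk}\ne0\quad\text{for all }k<N . \tag{12}
$$

This excludes at most $N-1$ values of $D$. It excludes none once $(2N+1)\hbar B\ge\omega_b(2D+\omega_b^2)$, which means $N\ge369$ for the parameters of Ref. [3].

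Under Eq. (12), the complex Lie algebra generated by $H_0$ and $x$ contains $\mathfrak{sl}(N)$. To see this, note that the algebra is closed under adjoints. It also contains the components of $H_0$ in the joint eigenspaces of commutation with its diagonal elements. Let $\mathsf e_{kl}$ denote the matrix units.

The difference $\xi_N-\xi_1$ occurs only once, so the algebra contains $\mathsf e_{N1}$, $\mathsf e_{1N}$ and $h=\mathsf e_{NN}-\mathsf e_{11}$. For $1<k<N$, the component of $H_0$ with eigenvalue $\xi_N-\xi_k$ under $[x,\cdot]$ and eigenvalue $1$ under $[h,\cdot]$ is $(H_0)_{Nk}(\mathsf e_{Nk}+\mathsf e_{\bar k1})$. Taking adjoints and exchanging $k$ with $\bar k$ gives $\mathsf e_{\bar kN}+\mathsf e_{1k}$. Since

$$
[\mathsf e_{N1},\mathsf e_{\bar kN}+\mathsf e_{1k}]=\mathsf e_{Nk}-\mathsf e_{\bar k1},
$$

all $\mathsf e_{Nk}$ and $\mathsf e_{kN}$ with $k<N$ belong to the algebra. These generate $\mathfrak{sl}(N)$.

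Now add the same periodic distortion $g(t)$, of zero mean, to all fields of a family.

**Result 3.** *Assume Eq. (12), let $\lambda$ range over a compact box in $\mathbb R^d$, and fix an integer $r\ge0$.*

*(a) For an open and dense set of $g$ in the $C^r$ norm, there are no quasienergy degeneracies if $d\le2$. If $d=3$ there are finitely many, all twofold and conical.*

*(b) Suppose $d=2$ and the fields are even in time, as for $\phi=0$. For an open and dense set of even $g$ there are finitely many degeneracies, all twofold and conical.*

*Proof.* The main step is to find waveforms at which variations of the field move $U$ in every direction, a question going back to Sontag [15]. We use a roughness argument of the kind familiar from Norris-type lemmas [16].

Choose $g_0\in C^r$ that is not $C^{r+1}$ on any interval. Such functions are dense: add a small multiple of the Weierstrass series $\sum_{m\ge1}2^{-m(r+1/2)}\cos(2^m\omega t)$ to a trigonometric polynomial. Every field $\mathcal E=\mathcal E_\lambda+g_0$ then has the same roughness.

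Write $Y(t)=U(t)^\dagger YU(t)$, where $U(t)$ is the propagator up to time $t$. A variation of the field gives

$$
\delta U=-\frac i\hbar U\int_0^{T_f}\delta\mathcal E(t)\,x(t)\,dt .
$$

Suppose that zero-mean variations fail to span the tangent space of the unitaries with the given determinant. Then $\operatorname{Tr}\rho\,x(t)$ is constant for some traceless Hermitian $\rho\neq0$.

Let $\mathcal N$ be the space of traceless $Y$ for which $\operatorname{Tr}\rho Y(t)$ is constant. For $Y\in\mathcal N$, differentiation gives

$$
\operatorname{Tr}\rho\,[H_0,Y](t)+\mathcal E(t)\operatorname{Tr}\rho\,[x,Y](t)=0 . \tag{13}
$$

Both traces are $C^{r+1}$ functions. If the second were nonzero somewhere, $\mathcal E$ would be $C^{r+1}$ on an interval. Hence both traces vanish identically, and $\mathcal N$ is invariant under commutation with $H_0$ and $x$.

The space $\mathcal N$ is therefore an ideal of $\mathfrak{sl}(N)$. It contains $x$, so it is all of $\mathfrak{sl}(N)$. The vanishing of the two traces at $t=0$ now shows that $\rho$ commutes with $H_0$ and $x$. Thus $\rho=0$, a contradiction.

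By compactness of the box and density of trigonometric polynomials, finitely many harmonics suffice for the spanning property at all $\lambda$. If $g_1$ ranges over small combinations of these harmonics, the map $(\lambda,g_1)\mapsto U[\mathcal E_\lambda+g_0+g_1]$ is a submersion. The parametric transversality theorem [17] states that, for almost every $g_1$, the map $\lambda\mapsto U$ is then transversal to any given submanifold.

Unitaries with eigenvalue multiplicities $m_i$ form a submanifold of codimension $\sum_i(m_i^2-1)$ [13]. This is three for a single double eigenvalue and at least six for any other degeneracy. For $d\le3$ only the first kind can occur, and only at isolated points with $d=3$. Compactness makes their number finite, and transversality means that they are conical. These properties persist under small changes of $g$, which proves (a).

For even fields $H(t)$ is real and $H(T_f-t)=H(t)$, so $U=V^TV$ with $V=U(T_f/2)$. The preceding argument applies to $V$, using cosines on $[0,T_f/2]$. The map $V\mapsto V^TV$ is a submersion onto the symmetric unitaries of the given determinant. There the codimensions are $\sum_i[m_i(m_i+1)/2-1]$, which is two for a single double eigenvalue and at least four otherwise. This proves (b). ∎

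Apply (a) to the parameters $(\lambda_1,\lambda_2\cos\phi,\lambda_2\sin\phi)$ and to the line $\lambda_2=0$. A sufficiently small distortion preserves Eq. (9), with a slightly larger constant. We arrive at the main conclusion.

*After an arbitrarily small distortion of the bichromatic field, the $(\lambda_1,\lambda_2)$ landscape has no holes for all but finitely many $\phi$. Under the hypotheses of Result 2, every path on such a landscape crosses at least the number of walls given in Eq. (10), and $\langle S\rangle\le\frac12$ on each of them.*

For even fields isolated holes can occur. Near one, the two levels are described by an effective Hamiltonian $\mathbf d\cdot\boldsymbol\sigma$, and the two components of $\mathbf d$ are local coordinates on the landscape. Let $|z\rangle$ be real, and let the pair carry total intensity $p_*>\frac12$ at the hole. The two intensities are

$$
p_\pm=\frac{p_*}{2}\Big(1\pm\frac{\mathbf n\cdot\mathbf d}{|\mathbf d|}\Big)+O(|\mathbf d|),
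$$

where $\mathbf n$ is a unit vector fixed by $|z\rangle$. To leading order, control holds in the double wedge $|\mathbf n\cdot\mathbf d|>(1/p_*-1)|\mathbf d|$. The wall narrows to a point and then opens again. This provides a mechanism for the walls that break up and reappear at $\phi=0$ in Ref. [3].

Multilevel barriers are more robust. *If all degeneracies are at most twofold, a controlled path from $\Omega_i$ to $\Omega_l$ visits every $\Omega_m$ with $i<m<l$.*

To prove this, attach to each controlled field the set $J$ of labels of its dominant level that lie within $\hbar\omega/4$ of $\varepsilon$. It consists of one integer or two consecutive integers. At nearby controlled fields it can only shrink, because the levels continuing the dominant one still carry more than half of the intensity. On a path avoiding $\Omega_m$ we have $J\ne\{m\}$, so $J$ contains a label below $m$ or a label above $m$, but not both. Each alternative is open along the path, which contradicts connectedness.

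Suppose that several avoided crossings overlap, so that an intermediate level is nowhere dominant. Then the barrier between the outer chambers has no controlled passage at all, even in case (b).

### C. Role of the delocalized states

None of the arguments so far requires chaos. What, then, do the chaotic states contribute? This can be answered exactly for the idealized sweep

$$
U_\alpha=\big[\,|z\rangle\langle z|+e^{i\alpha}(1-|z\rangle\langle z|)\big]U,\qquad 0\le\alpha<2\pi,
$$

which moves the regular level once through the rest of the spectrum at fixed couplings. Let $\gamma=1-|A|^2>0$ be the loss in one period. Let $M+1$ be the number of distinct eigenvalues of $U$ with nonzero intensity. The total strength of the walls met in the sweep is

$$
L=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\big(1-\langle S\rangle\big).
$$

**Result 4.** *For every $U$ and every coupling strength,*

$$
\frac{\sqrt\gamma}{2}\ \le\ L\ \le\ \left[\frac{\gamma M}{4+\gamma(M-1)^2/M}\right]^{1/2}. \tag{14}
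$$

*The lower bound is attained for $M=1$, and the upper bound can be attained for every $M$.*

*Proof.* The method is spectral averaging for rank-one unitary perturbations [18]. Restrict to the $(M+1)$-dimensional space spanned by the vectors $U^k|z\rangle$. It is invariant under every $U_\alpha$, and $|z\rangle$ remains cyclic there, so the eigenvalues $e^{i\theta_n(\alpha)}$ are simple. The Hellmann–Feynman formula gives $d\theta_n/d\alpha=1-p_n>0$.

Separate $|z\rangle$ from its complement and write

$$
U=\begin{pmatrix}A&\mathbf b^\dagger\\ \mathbf c&K\end{pmatrix},\qquad 
G(\theta)=K+\frac{\mathbf c\,\mathbf b^\dagger}{e^{i\theta}-A},\qquad |\mathbf b|^2=\gamma .
$$

For any vector $v$ put $u=\mathbf b^\dagger v/(e^{i\theta}-A)$. Then $U(u,v)=(e^{i\theta}u,Gv)$, so $G$ is unitary. The eigenvectors of $U_\alpha$ with eigenvalue $e^{i\theta}$ are exactly the pairs $(u,v)$ with $Gv=e^{i(\theta-\alpha)}v$.

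For each $\theta$, therefore, each of the $M$ orthonormal eigenvectors $v_m$ of $G(\theta)$ determines one value of $\alpha$. The corresponding intensity is $Py_m/(1+Py_m)$, where

$$
P(\theta)=\frac{\gamma}{|e^{i\theta}-A|^2},\qquad y_m=\frac{|\mathbf b^\dagger v_m|^2}{\gamma},\qquad \sum_my_m=1 .
$$

Since $1-\langle S\rangle=\sum_np_n(1-p_n)$, changing variables from $\alpha$ to $\theta$ on each branch yields

$$
L=\int_0^{2\pi}\frac{d\theta}{2\pi}\sum_{m=1}^M\frac{Py_m}{1+Py_m}. \tag{15}
$$

By concavity the sum lies between $P/(1+P)$ and $P/(1+P/M)$. The elementary integral

$$
\int_0^{2\pi}\frac{d\theta}{2\pi}\frac{Py}{1+Py}=\frac{y\sqrt\gamma}{\sqrt{4y+\gamma(1-y)^2}},
$$

used with $y=1$ and $y=1/M$, gives Eq. (14). For $M=1$ the two bounds coincide.

To attain the upper bound, take an orthonormal basis $|1\rangle,\dots,|M\rangle$ of the complement and $A\ge0$, and set

$$
U|z\rangle=A|z\rangle+\sqrt\gamma\,|1\rangle,\qquad U|m\rangle=|m+1\rangle\ \ (m<M),\qquad U|M\rangle=\sqrt\gamma\,|z\rangle-A|1\rangle .
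$$

Then $G$ is a cyclic shift with one extra phase, and $y_m=1/M$ for every $\theta$. ∎

Equation (15) shows that the loss of control grows as the coupling is shared more evenly among the other states, which is what delocalization over a chaotic sea favors. For $\gamma M\ll1$ the loss ranges from $\sqrt\gamma/2$ to approximately $\sqrt{\gamma M}/2$. At a given one-period loss, multilevel coupling can thus strengthen the walls by a factor approaching $\sqrt M$, and never by more.

## V. Conclusions

Walls of no control arise because the quasienergy of the island state drifts with the field, while the ordered Floquet levels stay confined by Eq. (7). The walls separate chambers with different integer labels, so they survive changes of phase and of waveform. In the double well their positions and number are governed semiclassically by the action of the central orbit. Generically they can be pierced only at isolated conical points, and a barrier in which an intermediate level never dominates cannot be pierced at all. Delocalized states affect the strength of the walls but are not needed for their existence.

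These conclusions have definite limits. They hold in every finite basis and concern arbitrarily long times, so the count in Eq. (10) includes walls too thin to resolve in a simulation. We have not treated the limit $N\to\infty$, where avoided crossings are expected to become dense [8]. Results 1 and 2 hold for the undistorted field, whereas Result 3 needs an arbitrarily small distortion and Result 4 concerns an idealized sweep.

Finally, we have not computed the labels for the particular landscape of Ref. [3]. The theory suggests that the label changes by at least two across the robust wall near $\lambda_1=9.2$, and that the breaks in the other walls lie near conical intersections. Both suggestions can be tested with a few Floquet calculations.
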